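# Uniform optimality of the accelerated level method by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lan proved that an accelerated bundle-level method has optimal complexity for nonsmooth, weakly smooth and smooth convex minimization without knowing any problem parameter. Both the method and its proof are organized in phases. We show that the phases are unnecessary. Lan's inner iteration, run without restarts, preserves one pointwise inequality between its cutting-plane model and its best value. This inequality gives the optimal bound on the certified gap at every iteration. The same argument gives Lan's bound for his restarted method, and a bounded-memory method for arbitrary norms.

## 1. Introduction

Let $X\subset\mathbb R^n$ be compact and convex, with diameter $D>0$. Let $f:X\to\mathbb R$ be closed and convex, with minimum $f^*$. At $z\in X$ an oracle returns the affine function $h_z(y)=f(z)+\langle f'(z),y-z\rangle$. As in [1], assume that for some unknown $M>0$ and $\rho\in[0,1]$,

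$$
h_z(y)\le f(y)\le h_z(y)+\frac{M}{1+\rho}\|y-z\|^{1+\rho}\qquad(y,z\in X). \tag{1}
$$

The norm is Euclidean except in Section 4. We abbreviate

$$
L=\frac M{1+\rho},\qquad \nu=\frac{1+\rho}2,\qquad p=\frac{1+3\rho}2=3\nu-1,\qquad q=\frac1{1-\nu}\in[2,\infty],\qquad B=LD^{2\nu}.
$$

The main theorem of Lan [1, Theorem 2] is that one method, given none of $M,\rho,D,f^*$, finds and certifies an $\varepsilon$-solution in

$$
O\!\left(\left(MD^{1+\rho}/\varepsilon\right)^{2/(1+3\rho)}\right)
$$

iterations. This matches the classical lower bounds in large dimension [3, 4].

### Previous proofs

Lan adds Nesterov's acceleration to the level method of Lemaréchal, Nemirovskii and Nesterov [2]. He restarts it whenever the gap has shrunk by a fixed factor. Starting from a one-step descent inequality, his proof proceeds as follows:

1. It finds a point common to all level sets of a phase, and so bounds the sum of the squared step lengths.
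2. It unrolls a weighted recursion and applies Hölder's inequality to the resulting sum.
3. It estimates an $\ell_q$ norm of the weights.
4. It bounds the length of a phase.
5. It sums over the phases.

This is the simplest proof I know of the full statement. The later variant in [5] simplifies the subproblems and keeps the phases.

Other short analyses give the algorithm more information. The single-loop level method of Deng, Lan and Lin [6] needs $f^*$. The universal methods of Rodomanov et al. [7] need $D$. The methods of Nesterov [8] and of Li and Lan [9] use $\varepsilon$ in their step-size rules, and [8] also uses a line search. Recent methods [10, 11] reach further, to unknown distance or unknown growth, using additional adaptive mechanisms.

### What is new

Lan writes that phases are needed to choose the acceleration weights optimally [1, §2.2]. **Theorem 1** shows that they are not. It proves the statement above for his own iteration with the outer loop deleted. Steps 1–5 are replaced by one induction and a check on two consecutive weights. To my knowledge, both the restart-free guarantee and the invariant that proves it are new.

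Two supplements show that no generality is lost. **Theorem 2** treats Lan's restarted method, with every level parameter and every weight sequence that he allows, and with explicit constants. **Theorem 3** gives bounded memory and arbitrary norms, the additional features of [1, Theorem 4]. We do not treat the composite and saddle-point extensions in [1, §4].

The iteration and the descent inequality (4) below are Lan's. Maintaining an inequality for all $y\in X$ is in the spirit of Nesterov's estimate sequences [12] and Neumaier's OSGA [13]. The proofs use no result from these papers.

## 2. The proof

Fix $\lambda\in(0,1)$ and weights $\alpha_k\in(0,1]$. The state consists of points $x_k,u_k\in X$ and a model $m_k\le f$. For $k\ge1$, Lan's iteration is

$$
\begin{aligned}
z_k&=(1-\alpha_k)u_{k-1}+\alpha_kx_{k-1},\\
m_k&=\max\{m_{k-1},h_{z_k}\},\qquad b_k=\min_X m_k,\\
\ell_k&=\lambda b_k+(1-\lambda)f(u_{k-1}),\qquad S_k=\{y\in X:m_k(y)\le\ell_k\},\\
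x_k&=\text{the projection of }x_{k-1}\text{ onto }S_k,\\
u_k&=\text{whichever of }u_{k-1}\text{ and }(1-\alpha_k)u_{k-1}+\alpha_kx_k\text{ has smaller }f.
\end{aligned}\tag{2}
$$

Since $b_k\le f^*\le f(u_{k-1})$, the set $S_k$ contains every minimizer of $m_k$ on $X$. The computable gap $\Delta_k=f(u_k)-b_k$ is an upper bound on $f(u_k)-f^*$.

**Theorem 1.** *Start from any $x_0\in X$, with $m_0=h_{x_0}$ and $u_0\in\operatorname{argmin}_X m_0$. Run (2) with $\lambda=1/2$ and $\alpha_k=4/(k+4)$. Then, for every $k\ge1$,*

$$
f(u_k)-f^*\ \le\ \Delta_k\ \le\ \frac{2MD^{1+\rho}}{1+\rho}\left(\frac4{k+4}\right)^{(1+3\rho)/2}.
$$

*In particular, $\Delta_k\le\varepsilon$ after at most $\lceil4(2B/\varepsilon)^{2/(1+3\rho)}\rceil$ iterations.*

### One step

Call a nonnegative sequence $(g_k)_{k\ge0}$ *admissible* if

$$
g_k\ \ge\ \big\|\big((1-\lambda\alpha_k)g_{k-1},\ \alpha_k^{2\nu}\big)\big\|_q\qquad(k\ge1). \tag{3}
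$$

**Lemma** (valid in any norm). *Let $(g_k)$ be admissible, $\alpha=\alpha_k$, $b\in\mathbb R$ and $w\ge0$. Let $u,x,u^+,x^+\in X$ and $z=(1-\alpha)u+\alpha x$ satisfy*

$$
h_z(x^+)\le\lambda b+(1-\lambda)f(u),\qquad f(u^+)\le f\big((1-\alpha)u+\alpha x^+\big).
$$

*If $f(u)-b\le Lg_{k-1}w^\nu$, then $f(u^+)-b\le Lg_k\big(w+\|x^+-x\|^2\big)^\nu$.*

*Proof.* Put $s=\|x^+-x\|^2$. The point $(1-\alpha)u+\alpha x^+$ differs from $z$ by $\alpha(x^+-x)$. Since $h_z$ is affine and $h_z(u)\le f(u)$, (1) gives

$$
f(u^+)\le(1-\alpha)f(u)+\alpha h_z(x^+)+L\alpha^{2\nu}s^\nu. \tag{4}
$$

Therefore

$$
\begin{aligned}
f(u^+)-b&\le(1-\lambda\alpha)(f(u)-b)+L\alpha^{2\nu}s^\nu\\
&\le L\big[(1-\lambda\alpha)g_{k-1}\,w^\nu+\alpha^{2\nu}s^\nu\big]\le Lg_k(w+s)^\nu.
\end{aligned}
$$

The last step is Hölder's inequality in $\mathbb R^2$, with exponents $q$ and $1/\nu$. ∎

### The invariant

Fix $R\ge D^2$ and an admissible sequence. For $y\in X$ put

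$$
e_k(y)=f(u_k)-m_k(y),\qquad w_k(y)=R-\|x_k-y\|^2,
$$

so that $\Delta_k=\max_X e_k$. The invariant is

$$
I_k(y):\qquad e_k(y)\le L\,g_k\,w_k(y)^\nu .
$$

Two facts hold for every choice of $\lambda$ and $(\alpha_k)$.

**(In)** *If $y\in S_k$, then $I_{k-1}(y)$ implies $I_k(y)$.*

Apply the Lemma to step $k$, with $b=m_k(y)$ and $w=w_{k-1}(y)$. Its hypotheses hold because $h_{z_k}(x_k)\le\ell_k$, $b_k\le b$ and $f(u_{k-1})-b\le e_{k-1}(y)$. It remains to note that $w_{k-1}(y)+\|x_k-x_{k-1}\|^2\le w_k(y)$, which is the Pythagorean inequality for projection onto $S_k$.

**(Out)** *If $y\in X\setminus S_k$, then $e_k(y)<\lambda\Delta_k$.*

Indeed, $m_k(y)>\ell_k\ge\lambda b_k+(1-\lambda)f(u_k)$.

### Proof of Theorem 1

Take $R=2D^2$ and $g_k=2^{1-\nu}\alpha_k^p$, where $\alpha_0=1$.

*Admissibility.* Put $t=\alpha_k/2$. From $(k+2)(k+4)\le(k+3)^2$ we get $(1-t)\alpha_{k-1}^2\le\alpha_k^2$. Since $1-p/2=\frac32(1-\nu)$ and $2\nu=p+(1-\nu)$,

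$$
(1-t)g_{k-1}\le(1-t)^{1-p/2}g_k\le(1-t)^{1-\nu}g_k,\qquad \alpha_k^{2\nu}=t^{1-\nu}g_k .
$$

The vector $\big((1-t)^{1-\nu},t^{1-\nu}\big)$ has $q$-norm $1$, so (3) holds.

*Induction.* We always have $D^2\le w_k\le2D^2$. The invariant $I_0$ holds on $X$, because $e_0(y)\le f(u_0)-h_{x_0}(u_0)\le LD^{2\nu}$ and $g_0\ge1$.

Suppose that $I_{k-1}$ holds on $X$. By (In), $I_k$ holds on $S_k$. This set contains a maximizer of $e_k$, so

$$
\Delta_k\le Lg_k(2D^2)^\nu=2B\alpha_k^p. \tag{5}
$$

For $y\in X\setminus S_k$, (Out) and (5) give

$$
e_k(y)<\tfrac12Lg_k(2D^2)^\nu\le Lg_kD^{2\nu}\le Lg_kw_k(y)^\nu .
$$

Thus $I_k$ holds on all of $X$. Hence (5) holds for every $k\ge1$, and this is the theorem. ∎

**Why no phases are needed.** The level $\ell_k$ can rise, so a point can leave the level set and later return. While it is outside, the Pythagorean inequality says nothing about it. The classical proof avoids this by working only on stretches of iterations whose level sets share a point. Here a point outside the level set has $e_k$ below half the gap, while $w_k$ varies by at most a factor of two. Such a point therefore satisfies the invariant wherever $x_k$ moves.

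## 3. Lan's restarted method

Lan's ABL method keeps a point $\bar u$ and a lower bound $\bar b\le f^*$. Initially $\bar u\in\operatorname{argmin}_X h_z$ and $\bar b=h_z(\bar u)$, for an arbitrary $z\in X$. While $\delta=f(\bar u)-\bar b>\varepsilon$, it performs the following phase.

> Run (2) from $u_0=\bar u$, any $x_0\in X$ and any cutting-plane model $m_0\le f$, using $b_k=\max\{\bar b,\min_Xm_k\}$. At the first $k\ge 1$ with $\Delta_k\le\lambda\delta$, set $(\bar u,\bar b)=(u_k,b_k)$ and end the phase.

Put $\gamma_k=\prod_{i=2}^k(1-\lambda\alpha_i)$ and $\Gamma_k=(\alpha_i^{2\nu}/\gamma_i)_{i=1}^k$. Lan's hypothesis on the weights is

$$
\gamma_k\le c_1k^{-2},\qquad \gamma_k\|\Gamma_k\|_q\le c_2k^{-p}\qquad(k\ge1). \tag{6}
$$

**Theorem 2.** *Let $\lambda\in(0,1)$ and $\mu=\min\{1,2\lambda\}$, and assume (6). The ABL method performs at most $N=\lceil\max\{0,\log_{1/\lambda}(B/\varepsilon)\}\rceil$ phases. Its total number of iterations is at most*

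$$
\left(1+\sqrt{\frac{2c_1}\lambda}\right)N+\frac1{1-\lambda^{1/p}}\left(\frac{2c_2B}{\mu\,\varepsilon}\right)^{1/p}.
$$

For $\lambda\ge1/2$ this is exactly [1, Theorem 2]. That theorem is printed with $\mu=1$ for all $\lambda$, but its proof drops a factor $\lambda$. The last display in the proof of [1, Theorem 1] uses $c_2BK^{-p}\le\lambda\delta/2$, whereas the $K$ chosen there ensures only $c_2BK^{-p}\le\delta/2$. Restoring the factor in that proof gives $\mu=\lambda$, which Theorem 2 improves for every $\lambda$. I do not claim the printed constant for $\lambda<1/2$.

*Proof.* Consider one phase. Replacing $m_0$ by $\max\{m_0,\bar b\}$ changes neither $b_k$ nor $S_k$, since $\ell_k\ge\bar b$. So the phase is an instance of (2), with $\delta\ge e_0\ge e_1\ge\cdots$ on $X$.

Suppose $\Delta_k>\lambda\delta$ for some $k\ge1$, and let $y$ maximize $e_k$. Then $e_i(y)>\lambda\delta\ge\lambda\Delta_i$ for $1\le i\le k$. By (Out), case (In) applies to $y$ at each of these steps. (This is the common-point observation of [2].)

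To obtain the stated constants, put

$$
A=c_1\delta k^{-2},\qquad C=c_2Bk^{-p},\qquad R=D^2(1+A/C),\qquad g_0=(\delta/B)(C/A)^\nu .
$$

Then $Lg_0(R-D^2)^\nu=\delta$, so $I_0(y)$ holds. Define $g_1,g_2,\dots$ by equality in (3). By (6),

$$
Bg_k=B\gamma_k\big\|\big((1-\lambda\alpha_1)g_0,\ \Gamma_k\big)\big\|_q\le\big\|\big(A^{1-\nu}C^\nu,\ C\big)\big\|_q=C^\nu(A+C)^{1-\nu}.
$$

Now $I_k(y)$ gives $\lambda\delta<\Delta_k\le Lg_kR^\nu\le A+C$.

Write $\kappa_1=\sqrt{2c_1/\lambda}$ and $\kappa_2=(2c_2B/(\mu\delta))^{1/p}$. Dividing by $\lambda\delta$ and using $\mu\le2\lambda$, we obtain

$$
1<\tfrac12(\kappa_1/k)^2+(\kappa_2/k)^p .
$$

If $k\ge\kappa_1+\kappa_2$, put $s=\kappa_1/k$. Since $p\ge1/2$, the right side is then at most $s/2+\sqrt{1-s}\le1$, a contradiction. So the phase has at most $1+\kappa_1+\kappa_2$ iterations.

The first value of $\delta$ is at most $B$ by (1), and each phase multiplies $\delta$ by at most $\lambda$. Hence there are at most $N$ phases. Counted backwards from the last phase, their initial gaps exceed $\varepsilon,\varepsilon/\lambda,\varepsilon/\lambda^2,\dots$. Summing the resulting geometric series for $\kappa_2$ finishes the proof. ∎

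## 4. Bounded memory and arbitrary norms

Let (1) hold for an arbitrary norm. Let $d$ be differentiable on $X$, with $\min_Xd=d(\bar x)=0$ and

$$
d(y)\ge d(x)+\langle\nabla d(x),y-x\rangle+\|y-x\|^2\qquad(x,y\in X). \tag{7}
$$

Put $\Omega=\max_Xd$ and $B'=L\Omega^\nu$.

Given a prox-function $\omega$ of modulus $\sigma$ as in [1], take $d$ to be $2/\sigma$ times its Bregman distance from any $\bar x\in X$. Then $\Omega$ is at most Lan's $\Omega_{\omega,X}$. The method below is unchanged by rescaling $d$, so it does not need $\sigma$.

Keep $\lambda=1/2$, $\alpha_k=4/(k+4)$ and the admissible sequence $g_k=2^{1-\nu}\alpha_k^p$.

> Start with $k=0$, $x=\bar x$, $u\in\operatorname{argmin}_Xh_{\bar x}$ and $b=h_{\bar x}(u)$. While $f(u)-b>\varepsilon$, put $\alpha=\alpha_{k+1}$, $z=(1-\alpha)u+\alpha x$, $\ell=(b+f(u))/2$ and
> $$S=\{y\in X:\ h_z(y)\le\ell,\ \ \langle\nabla d(x),y-x\rangle\ge0\}.$$
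> - If $S=\emptyset$, set $b\leftarrow\ell$ and $x\leftarrow\bar x$.
> - Otherwise set $x\leftarrow\operatorname{argmin}_Sd$. Then replace $u$ by $(1-\alpha)u+\alpha x$ if this lowers $f$, and increase $k$ by one.

Each subproblem adds only two linear constraints to $X$, and the weights are never restarted. The second constraint is the restricted-memory device of [14, 15]. Raising the lower bound when the level set is empty is also standard; see [5, 16].

**Theorem 3.** *The method stops with $f(u)-f^*\le f(u)-b\le\varepsilon$ after at most*

$$
4\,(2B'/\varepsilon)^{2/(1+3\rho)}+\big\lceil\max\{0,\log_2(B'/\varepsilon)\}\big\rceil
$$

*passes through its loop.*

*Proof.* We show that each pass preserves the following two statements.

- **(a)** $b\le f^*$, and $\langle\nabla d(x),y-x\rangle\ge0$ for all $y\in X$ with $f(y)\le(b+f(u))/2$.
- **(b)** $f(u)-b\le Lg_k(\Omega+d(x))^\nu$.

Initially (a) holds because $h_{\bar x}\le f$ and $\bar x$ minimizes $d$ on $X$. Also $f(u)-b\le L\|u-\bar x\|^{2\nu}\le B'$ by (1) and (7), which gives (b).

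In any pass, (a) implies $S\supseteq\{y\in X:f(y)\le\ell\}$.

Suppose $S=\emptyset$. Then $\ell\le f^*$ and the new $x$ is $\bar x$, so (a) persists. The gap is halved, and $\frac12Lg_k(2\Omega)^\nu\le Lg_k\Omega^\nu$, so (b) persists.

Suppose $S\ne\emptyset$, and let $x^+=\operatorname{argmin}_Sd$. Optimality gives $\langle\nabla d(x^+),y-x^+\rangle\ge0$ on $S$. The level does not rise and $b$ is unchanged, so (a) persists. Since $x^+\in S$, (7) gives $d(x)+\|x^+-x\|^2\le d(x^+)$. The Lemma with $w=\Omega+d(x)$ then gives (b) at index $k+1$.

By (b), the gap is at most $2B'\alpha_k^p$, so a pass begins only if $k+4<4(2B'/\varepsilon)^{1/p}$. This bounds the number of passes that increase $k$. Every other pass halves the gap, which starts at most $B'$ and never increases. ∎
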